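\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Ln}{\mathcal{L}^n}
\newcommand{\Hn}{\mathcal{H}^{n-1}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\SBV}{\mathrm{SBV}}
\newcommand{\Dc}{D^{\mathrm c}}
\newcommand{\Djump}{D^{\mathrm j}}
\newcommand{\Ds}{D^{\mathrm s}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[SBV regularity for cohesive energies]{SBV regularity for minimizers of cohesive fracture energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

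\begin{abstract}
We prove, in every dimension, the SBV regularity and the gradient bound conjectured by Dal Maso and Garroni for local minimizers of scalar cohesive fracture energies.

More precisely, for the relaxation of
\[
\int_\Omega W(|\nabla u|)\,dx+\int_{J_u}G(u^+-u^-)\,d\Hn,\qquad u:\Omega\subset\R^n\to\R,
\]
with $G$ concave and $G'(0)=1$, we assume that $s-G(s)$ is not $o(s^2)$ as $s\to0$. We show that the derivative of a local minimizer has no Cantor part and that $|\nabla u|$ never exceeds the yield strain. Hence Barenblatt's energy attains its minimum without relaxation. For smooth $G$ and $n\ge2$ our condition, which then reads $G''(0)<0$, is also necessary.
\end{abstract}

\maketitle

\section{Introduction}

In the cohesive theory of fracture of Barenblatt \cite{Ba}, the energy of a scalar (antiplane) displacement on a bounded open set $\Omega\subset\R^n$ is
\begin{equation}\label{e:bar}
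\mathcal E(u)=\int_\Omega W(|\nabla u|)\,dx+\int_{J_u}G(u^+-u^-)\,d\Hn,\qquad u\in\SBV(\Omega),
\end{equation}
where $u^-<u^+$ are the traces of $u$ on its jump set $J_u$. Throughout the paper $W,G:[0,\infty[\to[0,\infty[$ vanish at $0$, $W$ is convex and superlinear, and $G$ is concave with $G(s)/s\to1$ as $s\to0$.

The existence of minimizers is a basic question for this model. The direct method does not apply, because many small cracks can converge to a diffuse strain. Set $c_0:=\max_{t\ge0}(t-W(t))$ and let the \emph{yield strain} $e_M$ be the largest point where this maximum is attained. Relaxation \cite{BBB} leads to the functional
\begin{equation}\label{e:rel}
E(u)=\int_\Omega F(\nabla u)\,dx+|\Dc u|(\Omega)+\int_{J_u}G(u^+-u^-)\,d\Hn,\qquad u\in\BV(\Omega),
\end{equation}
where $\Dc u$ is the Cantor part of $Du$ and
\[
F(\xi):=\begin{cases}W(|\xi|)&|\xi|\le e_M,\\ |\xi|-c_0&|\xi|\ge e_M.\end{cases}
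\]
Energies of this form also arise as limits of phase field models \cite{CFI}. One has $u\in\SBV(\Omega)$ and $E(u)=\mathcal E(u)$ exactly when
\begin{equation}\label{e:conj}
\Dc u=0\qquad\text{and}\qquad|\nabla u|\le e_M\quad\text{a.e. in }\Omega.
\end{equation}

For $n=1$ and $G$ strictly concave, Braides, Dal Maso and Garroni \cite{BDG} proved that local minimizers of $E$ satisfy \eqref{e:conj}. Dal Maso and Garroni \cite{DG} conjectured that \eqref{e:conj} holds in any dimension. Assuming $\lim_{s\to0}(s-G(s))/s^2>0$, they obtained the gradient bound on open sets where the minimizer is of class $C^1$. A fine regularity theory is available when the crack is constrained to a given hyperplane \cite{CCF}. For free cracks and $n\ge2$, to our knowledge neither part of \eqref{e:conj} has been proved without a priori regularity of $u$.

This paper removes the regularity assumption. We also allow a lower order term
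\[
E^\psi(u):=E(u)+\int_\Omega\psi(x,u)\,dx,
\]
where $\psi(x,k)$ is measurable in $x$, of class $C^1$ in $k$, and $|\partial_k\psi|\le\psi_0(x)+C|k|$ with $\psi_0\in L^1(\Omega)$. We call $u\in\BV(\Omega)$ a \emph{local minimizer} if $\psi(\cdot,u)\in L^1(\Omega)$ and there is $d_0>0$ such that $E^\psi(u)\le E^\psi(u+w)$ for all $w\in\BV(\Omega)$ with compact support and
\[
\|w\|_*:=\|w\|_\infty+|Dw|(\Omega)<d_0.
\]
This class contains the local minimizers for the BV norm, which are those considered in \cite{DG}. Our main theorem is the following.

\begin{theorem}\label{t:main}
Assume that
\begin{equation}\label{e:gn}
\limsup_{s\to0+}\frac{s-G(s)}{s^2}>0.
\end{equation}
Then every local minimizer $u$ of $E^\psi$ belongs to $\SBV(\Omega)$ and satisfies $|\nabla u|\le e_M$ a.e.
\end{theorem}

\begin{corollary}\label{c:ex}
Assume \eqref{e:gn}, let $\Omega$ have Lipschitz boundary and let $g\in L^\infty(\partial\Omega)$. Then the problem
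\begin{equation}\label{e:dir}
\min\Big\{\mathcal E(v)+\int_{\partial\Omega}G(|v-g|)\,d\Hn:\ v\in\SBV(\Omega)\Big\}
\end{equation}
has a solution.
\end{corollary}

Condition \eqref{e:gn} plays the role of genuine nonlinearity. If the surface energy depends on the position and on the state, its nonlinearity may degenerate somewhere, and we obtain an SBV-like statement in the sense of \cite{BY}. In what follows $u$ is taken equal to its approximate limit wherever this exists.

\begin{theorem}\label{t:like}
Replace $G(u^+-u^-)$ in \eqref{e:rel} by $u^+-u^--H(x,u^-,u^+)$, where $H(x,a,b)$ is Borel on $\Omega\times\{a<b\}$, of class $C^1$ in $(a,b)$, and
\[
0\le H\le b-a,\qquad|\partial_aH|+|\partial_bH|\le C_H(b-a).
\]
Set $\kappa(x,k):=\liminf_{a,b\to k,\ a<b}H(x,a,b)/(b-a)^2$. Then for every local minimizer $u$ the measure $\kappa(x,u)Du$ has no Cantor part, and $|\nabla u|\le e_M$ a.e.\ on $\{\kappa(x,u)>0\}$.
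\end{theorem}

In contrast with the case $n=1$, strict concavity of $G$ cannot replace \eqref{e:gn}.

\begin{theorem}\label{t:sharp}
Let $n\ge2$.
\begin{enumerate}
\item If $s-G(s)=O(s^3)$, there are a ball $\Omega$ and a local minimizer $u\in C^\infty(\overline\Omega)$ of $E$ with $|\nabla u|>e_M$ everywhere. For $g=u|_{\partial\Omega}$, problem \eqref{e:dir} has no solution.
\item If $s-G(s)=o(s^3)$, there are a ball $\Omega$ and a continuous local minimizer $u$ of $E$ with $\Dc u\ne0$.
\end{enumerate}
\end{theorem}

Thus, for $n\ge2$ and $G$ of class $C^3$ near $0$, the question is completely settled: \eqref{e:conj} holds for all local minimizers if and only if $G''(0)<0$, and the same condition characterizes the solvability of \eqref{e:dir} for all data. We do not decide the case of less regular laws such as $s-G(s)\sim s^p$ with $2<p<3$, and we do not treat vector valued displacements.

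The scheme of the proof has a parallel in the SBV theory of conservation laws \cite{AD,R,BC}, in the form given to it by Bianchini and Yu \cite{BY}. There one writes a balance for the whole derivative and a balance for its jump part. Under genuine nonlinearity their difference bounds the continuous part by the Lebesgue measure plus a finite measure, which records interactions and the creation of jumps. Multiplying by the coefficient of nonlinearity then disposes of the degenerate set. We use two analogous balances, but the time evolution is replaced by a family of competitors, and the controlling measure is the jump part of $Du$.

The new ingredient is the construction of the competitors. As in \cite{DG}, they turn diffuse strain into small cracks along level sets. We combine this with an averaging of $u$ over points which are close both in position and in value. The averaging resembles the bilateral filter \cite{TM}; convex combinations of $u$ and its translates were used as competitors, for another purpose, in \cite{CL}. The energy released by the averaging pays for cutting off the new cracks, however irregular the region of diffuse strain is.

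The paper is organized as follows. Section \ref{s:smooth} presents the argument for smooth minimizers, and Section \ref{s:not} collects the facts on BV functions that we need. In Section \ref{s:main} we state the main estimate and deduce Theorem \ref{t:main} and Corollary \ref{c:ex}. The competitors are built in Section \ref{s:con} and the estimate is proved in Section \ref{s:proof}. Section \ref{s:deg} contains the proofs of Theorems \ref{t:like} and \ref{t:sharp}.

\section{The smooth case}\label{s:smooth}

To motivate the construction, we first recover the result of \cite{DG} by averaging over levels. For $\delta>0$ let $S$ be the $\delta$-periodic function with
\[
S(k)=\delta/2-k\qquad\text{for }0<k\le\delta.
\]
It is left continuous, has slope $-1$, and jumps by $\delta$ at the points of $\delta\Z$. We write $\M[\,\cdot\,]:=\frac1\delta\int_0^\delta\cdot\;d\tau$ for the mean over a phase $\tau$, and $k_j:=\tau+j\delta$, $j\in\Z$. Then
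\begin{equation}\label{e:mean}
\M[S(k-\tau)]=0,\qquad\M\Big[\delta\sum_jf(k_j)\Big]=\int_\R f\,dk
\end{equation}
for all $k\in\R$ and $f\in L^1(\R)$.

Suppose that $s-G(s)\ge c_1s^2$ for small $s$, with $c_1>0$, and that $u$ is $C^1$ with $|\nabla u|>e_M$ on an open set $U$. Take $0\not\equiv\zeta\in C_c^\infty(U;[0,1])$ and $w_\tau:=\eps\zeta S(u-\tau)$, with $(1-\eps)|\nabla u|>e_M$ on $\supp\zeta$. The level sets of $u$ have uniformly bounded area in $\supp\zeta$, so $\|w_\tau\|_*\le C\eps$ for $\delta\le1$. The function $u+w_\tau$ has gradient $(1-\eps\zeta)\nabla u+\eps S(u-\tau)\nabla\zeta$ and jumps by $\eps\zeta\delta$ across $\{u=k_j\}$. By \eqref{e:mean} and the coarea formula,
\begin{align*}
\M[E(u+w_\tau)]-E(u)&=-\eps\int\zeta|\nabla u|\,dx+O(\delta^2)+\frac1\delta\int G(\eps\zeta\delta)|\nabla u|\,dx\\
&\le-c_1\eps^2\delta\int\zeta^2|\nabla u|\,dx+O(\delta^2).
\end{align*}
Choosing first $\eps$ and then $\delta$ small, we see that $u$ is not a local minimizer of $E$.

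The gain is only of order $\delta$. For a general BV function the set $\{|\nabla u|<e_M\}$ may have positive measure in every ball, and on this set the perturbation has a cost of order $1$. Hence $\zeta$ has to be replaced by a cut-off which depends on $u$ and varies on the scale $\delta$.

\section{Notation and setting for general BV functions}\label{s:not}

\subsection{Level sets}
We refer to \cite{AFP} for the theory of BV functions. We write $Du=\nabla u\,\Ln+\Ds u$ and $\Ds u=\Dc u+\Djump u$, and we put $u^\pm:=u$ outside $J_u$. Recall that $\Hn$-a.e.\ point outside $J_u$ is a point of approximate continuity. For a bounded Borel function $f(x,k)$ set
\[
\av f(x):=\int_0^1f\big(x,u^-(x)+s(u^+(x)-u^-(x))\big)\,ds.
\]
Vol'pert's chain rule reads $D(T(u))=\av{T'}Du$ for Lipschitz $T\in C^1(\R)$.

Let $\chi_k$ be the characteristic function of $\{u>k\}$. For a.e.\ $k$ this set has finite perimeter, $|D\chi_k|=\Hn\llcorner\partial^*\{u>k\}$, and $u=k$ at $\Hn$-a.e.\ point of $\partial^*\{u>k\}\setminus J_u$. Using the coarea formula \cite[Theorem 3.40]{AFP} outside $J_u$ and Fubini's theorem on $J_u$, one gets
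\begin{equation}\label{e:coarea}
\int_\R f(\cdot,k)D\chi_k\,dk=\av fDu,\qquad\int_\R f(\cdot,k)|D\chi_k|\,dk=\av f|Du|.
\end{equation}

\subsection{Elastic and plastic parts of the derivative}
The function $F$ is convex, $1$-Lipschitz and radially nondecreasing. It satisfies $|\xi|-c_0\le F(\xi)\le W(|\xi|)$, and the second inequality is strict for $|\xi|>e_M$.

Let $\mathbf e$ be the projection of $\nabla u$ on the ball $\{|\xi|\le e_M\}$, and let $\nu:=Du/|Du|$. Then
\[
Du=\mathbf e\,\Ln+\nu\,\pi,\qquad\pi:=(|\nabla u|-e_M)^+\Ln+|\Ds u|.
\]
The convex part of the energy is $E_0(u):=\mu(\Omega)$, where
\begin{equation}\label{e:mu}
\mu:=F(\nabla u)\Ln+|\Ds u|=F(\mathbf e)\Ln+\pi\ \ge\ |Du|-c_0\Ln.
\end{equation}
For $0<\gamma<1$ we define
\[
\pi_\gamma:=|\Dc u|+|\nabla u|\,\Ln\llcorner\{e_M+2\gamma<|\nabla u|<1/\gamma\}\ \le\ |Du|\llcorner(\Omega\setminus J_u).
\]
Property \eqref{e:conj} means that $\pi_\gamma=0$ for every $\gamma$.

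\subsection{Blow-up at points of the continuous part}
Set $u_{x,h}(z):=(u(x+hz)-u(x))/h$.

\begin{lemma}\label{l:blow}
The following holds as $h\to0$.
\begin{enumerate}
\item For $\Ln$-a.e.\ $x$, $u_{x,h}(z)\to\nabla u(x)\cdot z$ in $L^1_{\rm loc}$, and
\[
h^{-n}|Du-\nabla u(x)\Ln|(B_h(x))\to0.
\]
\item For $|\Dc u|$-a.e.\ $x$, $u_{x,h}\to\pm\infty$ locally in measure on $\{\pm z\cdot\nu(x)>0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from approximate differentiability \cite[Theorem 3.83]{AFP} and Lebesgue's differentiation theorem.

For (2), the subgraph $\Sigma:=\{(x,k):k<u(x)\}$ has finite perimeter in $\Omega\times\R$, with
\[
D_x\mathbf 1_\Sigma=\int_\R D\chi_k\otimes\delta_k\,dk,\qquad D_k\mathbf 1_\Sigma=-(\mathrm{id},u)_\#\Ln.
\]
Let $N\subset\Omega\setminus J_u$ be an $\Ln$-negligible Borel set with $\Dc u=Du\llcorner N$. By \eqref{e:coarea}, the restriction of $D\mathbf 1_\Sigma$ to $N\times\R$ is the image of $(\Dc u,0)$ under the injective map $(\mathrm{id},u)$. Hence for $|\Dc u|$-a.e.\ $x$ the point $(x,u(x))$ lies in the reduced boundary of $\Sigma$, with inner normal $(\nu(x),0)$. By De Giorgi's theorem \cite[Theorem 3.59]{AFP}, the subgraphs of $u_{x,h}$ converge locally in measure to $\{z\cdot\nu(x)>0\}\times\R$. This gives (2).
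\end{proof}

\section{Main regularity argument}\label{s:main}

The energies of Theorems \ref{t:main} and \ref{t:like} both have the form
\begin{equation}\label{e:gen}
E^\psi(u)=E_0(u)-\int_{J_u}H(x,u^-,u^+)\,d\Hn+\int_\Omega\psi(x,u)\,dx,
\end{equation}
with $H$ Borel and $0\le H(x,a,b)\le b-a$. To measure the cost of perturbing an existing crack, let $\omega(\delta)\in[0,\infty[$ be such that
\begin{equation}\label{e:omega}
H(x,a,b)-H(x,a',b')\le t\,\omega(\delta)(b-a)
\end{equation}
whenever $x\in\Omega$, $0<t\le1$, $a<b$, $a'<b'$ and
\[
|a'-a|\le t\delta,\qquad|b'-b|\le t\delta,\qquad b'-a'\ge(1-t)(b-a).
\]
Our main estimate bounds the continuous part of the plastic strain by the jump part of $Du$.

\begin{theorem}\label{t:me}
Let $u$ be a local minimizer of \eqref{e:gen} and let $0<\gamma<1$. There is $c\in\,]0,1[$ with the following property. For every compact $K$ and open $U$ with $K\subset U\subset\Omega$, there are Borel sets $K_\delta\subset K$ and Borel functions $a_\delta$ with $|a_\delta-u|\le\delta$ such that, as $\delta\to0$, $\pi_\gamma(K\setminus K_\delta)\to0$ and
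\begin{equation}\label{e:me}
\frac1\delta\int_{K_\delta}H(x,a_\delta,a_\delta+c\delta)\,d\pi_\gamma\le\omega(\delta)\,|\Djump u|(U)+o(\delta).
\end{equation}
\end{theorem}

It is essential that $c$ does not depend on $K$ and $U$. Granting Theorem \ref{t:me}, we conclude by the mutual singularity of $\pi_\gamma$ and $\Djump u$.

\begin{proof}[Proof of Theorem \ref{t:main}]
Here $H(x,a,b)=H(b-a)$, where $H(s):=s-G(s)$ is convex and its right derivative satisfies $0\le H'\le1$. Set
\[
q(s):=H'(s)/s\le1/s,\qquad\bar q(r):=\sup_{s\ge r}q(s).
\]
If $s'\ge s-t\min\{s,2\delta\}$, then $H(s)-H(s')\le tH'(s)\min\{s,2\delta\}$. Hence \eqref{e:omega} holds with $\omega(\delta):=\sup_sq(s)\min\{s,2\delta\}$. Since $sq(s)\le rq(r)$ for $s\le r$, we have
\begin{equation}\label{e:om2}
\omega(\delta)\le2\delta\,\bar q(r)\qquad\text{for }0<r\le2\delta.
\end{equation}

We claim that there are $r_i\to0$ and $c_1>0$ such that
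\[
q(r_i)\ge c_1\max\{1,\bar q(r_i)\}.
\]
Indeed $H(s)\le s^2q(s)$, so \eqref{e:gn} gives $\limsup_{s\to0}q(s)>0$. This proves the claim if $q$ is bounded. Otherwise choose $r_i\ge1/i$ with $q(r_i)\ge\frac12\bar q(1/i)\ge\frac12\bar q(r_i)$. Then $q(r_i)\to\infty$, which forces $r_i\to0$.

Take $\delta_i:=2r_i/c$. By convexity,
\[
\frac{H(c\delta_i)}{\delta_i}\ge\frac{r_iH'(r_i)}{\delta_i}=\frac{c^2}4\,\delta_i\,q(r_i).
\]
We insert this and \eqref{e:om2} in \eqref{e:me}, divide by $\delta_iq(r_i)\ge c_1\delta_i$, and let $i\to\infty$. The result is
\[
\pi_\gamma(K)\le\frac8{c_1c^2}\,|\Djump u|(U).
\]
Letting $U$ decrease to $K$, we find $\pi_\gamma(K)=0$ for every compact $K\subset\Omega\setminus J_u$. Hence $\pi_\gamma=0$ for all $\gamma$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:ex}]
Let $B\supset\overline\Omega$ be an open ball. By Gagliardo's theorem $g$ is the trace of a bounded function in $W^{1,1}(B\setminus\overline\Omega)$, which we use to extend every $v\in\BV(\Omega)$ to $B$. Up to an additive constant, the energy \eqref{e:rel} of the extension on $B$ equals
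\[
E_g(v):=E(v)+\int_{\partial\Omega}G(|v-g|)\,d\Hn.
\]
Truncation at $\pm\|g\|_\infty$ does not increase $E_g$, and $G(s)/s$ is bounded away from $0$ on bounded intervals. Hence $E_g$ has a minimizing sequence which is bounded in BV.

The function $F$ is a convex nondecreasing function of $|\xi|$ with slope $1$ at infinity, and $G$ is continuous, nondecreasing and subadditive with slope $1$ at the origin. Under these conditions \eqref{e:rel} is sequentially weakly$^*$ lower semicontinuous in $\BV(B)$ \cite[Theorem 5.4]{AFP}. So $E_g$ has a minimizer $u$. By Theorem \ref{t:main}, $u\in\SBV(\Omega)$ and $\mathcal E(u)=E(u)$. Since $E\le\mathcal E$ on $\SBV(\Omega)$, the function $u$ solves \eqref{e:dir}.
\end{proof}

\begin{remark}
The case $e_M=0$, $F(\xi)=|\xi|$ is included. With $G(s)=s/(1+s)$ and $\psi=\frac\lambda2(k-f(x))^2$, $f\in L^2(\Omega)$, one obtains the energy of Kobayashi--Warren--Carter type studied in \cite{GKKOS}. It is shown there that minimizers are piecewise constant if $n=1$ and $f$ is continuous, and the case $n\ge2$ is left as a question. Theorem \ref{t:main} gives $Du=\Djump u$ in every dimension. It does not assert that $\Hn(J_u)$ is finite.
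\end{remark}

\section{Construction of the competitors}\label{s:con}

In this section $u\in\BV(\Omega)$ is arbitrary, and $\gamma$, $K$, $U$ are fixed as in Theorem \ref{t:me}.

\subsection{Description of the perturbation}
We choose the following objects, which depend only on $n$, $e_M$ and $\gamma$.
\begin{itemize}
\item Radial probability densities $\eta\in C_c^\infty(B_1)$ and $\rho\in C_c^\infty(B_2)$ with $\eta(0)>0$ and $\eta+|\nabla\eta|\le\Lambda\rho$ for some constant $\Lambda$. We set $c_\eta:=\int_{\{z_1=0\}}\eta\,d\Hn>0$.
\item A smooth odd function $T_1$ with $0\le T_1'\le1$, $T_1(s)=s$ on $[0,1]$, and $T_1\equiv T_\infty\in[1,2]$ on $[2,\infty[$.
\item A function $\Theta\in C^\infty(\R^n;[0,1])$ with $\Theta(\xi)=0$ for $|\xi|\le e_M+\gamma$ and $\Theta(\xi)=1$ for $|\xi|\ge e_M+2\gamma$.
\item A number $L\ge1/\gamma$ with $2Lc_\eta>e_M+2\gamma$.
\item A number $0<\eps\le1/8$ with
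\begin{equation}\label{e:eps}
4\eps L\Lambda\|\nabla\Theta\|_\infty\le1,\qquad8\Lambda\eps e_M\le\gamma,\qquad(1-\eps)(e_M+\gamma)>e_M.
\end{equation}
\end{itemize}

Next take $\zeta,\varphi\in C_c^\infty(U;[0,1])$ with $\zeta=1$ on $K$ and $\varphi=1$ near $\supp\zeta$. For $\delta>0$ set
\[
h:=\delta/L,\qquad T(s):=\delta\,T_1(s/\delta),\qquad\Gamma(x,y):=\rho_h(x-y)\,\varphi\Big(\frac{x+y}2\Big),
\]
where $\rho_h(z)=h^{-n}\rho(z/h)$, and similarly for $\eta_h$. We assume $\delta$ so small that $\Gamma$ has compact support in $U\times U$ and that $\Gamma(x,y)=\rho_h(x-y)$ for $x$ near $\supp\zeta$. The kernel $\Gamma$ is symmetric and $\int\Gamma(x,y)\,dy\le1$. By the chain rule $D(T(u-k))=A(\cdot,k)Du$, where
\[
A(y,k):=\int_0^1T'\big(u^-(y)+s(u^+(y)-u^-(y))-k\big)\,ds\in[0,1].
\]

The averaging term $\Psi$ and the cut-off $\theta$ are defined by
\begin{align}
\Psi(x,k)&:=\frac14\int\Gamma(x,y)\,T(u(y)-k)\,dy,\notag\\
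Z(x,k)&:=\int\nabla\eta_h(x-y)\,T(u(y)-k)\,dy=\int\eta_h(x-y)A(y,k)\,dDu(y),\label{e:Z}\\
\theta(x,k)&:=\zeta(x)\,\Theta(Z(x,k)).\notag
\end{align}
The field $Z$ is needed only for $x$ near $\supp\zeta$. These functions are smooth and do not depend on the phase $\tau$. Since $\int\nabla\eta_h=0$ and $T(u-k)$ is constant outside $\{|u|>|k|-2\delta\}$, we have $Z\to0$ uniformly in $x$ as $|k|\to\infty$. Thus $\theta$ has compact support.

The perturbation is
\[
w_\tau(x):=V(x,u(x)),\qquad V(x,k):=\Psi(x,k)+\eps\,\theta(x,k)\,S(k-\tau).
\]
It has compact support in $U$, and $|V|\le\delta/2+\delta/16\le\delta$.

To write the derivatives of $V$, we introduce
\begin{align*}
\beta(x,k,y)&:=\Big[\frac14\Gamma(x,y)+\eps S(k-\tau)\,\zeta(x)\,\nabla\Theta(Z(x,k))\cdot\nabla\eta_h(x-y)\Big]A(y,k),\\
\alpha(x,k)&:=1-\int\beta(x,k,y)\,dy-\eps\theta(x,k),
\end{align*}
and the remainder $\mathbf r:=\mathbf r_0+\eps S(k-\tau)\,\mathbf r_1$, where
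\[
\mathbf r_0(x,k):=\frac14\int\rho_h(x-y)\nabla\varphi\Big(\frac{x+y}2\Big)T(u(y)-k)\,dy,\qquad\mathbf r_1:=\Theta(Z)\nabla\zeta.
\]
Note that $|\mathbf r|\le C\delta$, with $C$ independent of $\delta$ and $\tau$. We have
\[
\nabla_x\Gamma+\nabla_y\Gamma=\rho_h(x-y)\nabla\varphi\Big(\frac{x+y}2\Big),\qquad\nabla_xZ_l=\int\partial_l\eta_h(x-y)A(y,k)\,dDu(y).
\]
Therefore
\begin{equation}\label{e:dV}
\nabla_xV=\int\beta(x,k,y)\,dDu(y)+\mathbf r,\qquad\partial_kV=\alpha-1\quad\text{for }k\notin\tau+\delta\Z.
\end{equation}
At $k_j=\tau+j\delta$ the left continuous function $V(x,\cdot)$ jumps by $\eps\delta\,\theta(x,k_j)\ge0$.

The next lemma says that the weights are nonnegative, that the cut-off is active only near plastic strain, and that it eventually detects $\pi_\gamma$.

\begin{lemma}\label{l:w}
The following properties hold.
\begin{enumerate}
\item $\frac18\Gamma A\le\beta\le\frac38\Gamma A$ and $\frac12\le\alpha\le1$.
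\item $\int\beta(x,k,y)\,d\pi(y)\ge\eps\,\theta(x,k)\,e_M$ for all $x$, $k$, $\tau$.
\item For $\pi_\gamma$-a.e.\ $x\in K$, $\theta(x,u(x))=1$ for all sufficiently small $\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The second term in the bracket defining $\beta$ has modulus at most
\[
\eps\,\frac\delta2\,\|\nabla\Theta\|_\infty\,\frac\Lambda h\,\zeta(x)\rho_h(x-y)\le\frac18\Gamma(x,y),
\]
by \eqref{e:eps}. The bounds on $\alpha$ follow because $\eps\le1/8$.

(2) We may assume $\theta(x,k)>0$. Then \eqref{e:Z}, the bound $|\mathbf e|\le e_M$ and part (1) give
\[
e_M+\gamma\le|Z|\le e_M+\int\eta_h(x-y)A(y,k)\,d\pi(y)\le e_M+8\Lambda\int\beta\,d\pi.
\]
The claim follows from \eqref{e:eps}.

(3) A change of variables gives
\[
Z(x,u(x))=-L\int\nabla\eta(z)\,T_1\big(u_{x,h}(z)/L\big)\,dz.
\]
At a point as in Lemma \ref{l:blow}(1) with $|\nabla u(x)|\le L$, this converges to $\nabla u(x)$. At a point as in Lemma \ref{l:blow}(2), it converges to
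\[
-LT_\infty\int\nabla\eta(z)\operatorname{sign}(z\cdot\nu(x))\,dz=2LT_\infty c_\eta\,\nu(x).
\]
Hence the limit has modulus larger than $e_M+2\gamma$ for $\pi_\gamma$-a.e.\ $x\in K$.
\end{proof}

\subsection{Derivative and jump part of the competitors}
We call a phase $\tau\in[0,\delta[$ \emph{admissible} if, for every $j$, the set $\{u>k_j\}$ has finite perimeter in $\Omega$ and $u^\pm\ne k_j$ holds $\Hn$-a.e.\ on $J_u$. Almost every $\tau$ is admissible.

\begin{lemma}\label{l:D}
Let $\tau$ be admissible. Then $w_\tau\in\BV(\Omega)$ and
\begin{equation}\label{e:Dw}
D(u+w_\tau)=\av\alpha Du+(\nabla_xV)(x,u)\,\Ln+\eps\delta\sum_j\theta(\cdot,k_j)D\chi_{k_j}.
\end{equation}
Moreover, for $0<t\le1$ and $v:=u+tw_\tau$, the following holds up to $\Hn$-negligible sets.
\begin{enumerate}
\item $J_u\subset J_v$, and on $J_u$ one has $|v^\pm-u^\pm|\le t\delta$ and $v^+-v^-\ge(1-t/2)(u^+-u^-)$.
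\item If $x\in\partial^*\{u>k_j\}\setminus J_u$ and $\theta(x,u(x))=1$, then $x\in J_v$ and
\[
v^\pm(x)=u(x)+t\Psi(x,u(x))\pm t\eps\delta/2.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{e:dV} and the left continuity of $V(x,\cdot)$,
\[
w_\tau(x)=V(x,-\infty)+\int_\R(\alpha(x,k)-1)\chi_k(x)\,dk+\eps\delta\sum_j\theta(x,k_j)\chi_{k_j}(x).
\]
The sum is finite. The $C^1$ norm of $\alpha(\cdot,k)-1$ is bounded and integrable in $k$, because $\theta$ has compact support and $T'\in L^1(\R)$. So we may apply the Leibniz rule to each term. The terms in which the derivative falls on the smooth coefficients add up to $(\nabla_xV)(x,u(x))$, by the same representation applied to $\nabla_xV$. The other terms are computed with \eqref{e:coarea}. This proves \eqref{e:Dw}.

For $\Hn$-a.e.\ $x\in J_u$ the bounded function $V$ is continuous at $(x,u^\pm(x))$, so the traces of $v$ are $u^\pm+tV(x,u^\pm)$. Since $|V|\le\delta$ and $k\mapsto k/2+V(x,k)$ is nondecreasing, (1) follows.

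At $\Hn$-a.e.\ point as in (2), $u$ has approximate limit $k_j$ and the set $\{u>k_j\}$ blows up to a half-space. The traces of $w_\tau$ on the two sides are then $V(x,k_j+)$ and $V(x,k_j)$, that is $\Psi(x,k_j)\pm\eps\delta/2$.
\end{proof}

By \eqref{e:dV}, \eqref{e:Dw} and Lemma \ref{l:w}(1), for small $\delta$ and all admissible $\tau$ we have
\begin{equation}\label{e:norm}
\|w_\tau\|_*\le|Du|(\Omega)+R(\tau)+1,\qquad R(\tau):=\delta\sum_j|D\chi_{k_j}|(\Omega).
\end{equation}

\section{Proof of Theorem \ref{t:me}}\label{s:proof}

\subsection{Balance for the whole derivative}
We first show that, on average, the competitors cost nothing at order $\delta$ for the convex part of the energy. Minimality is not used here.

\begin{lemma}\label{l:bal}
For every $u\in\BV(\Omega)$ one has, as $\delta\to0$,
\[
\M[E_0(u+w_\tau)]\le E_0(u)+o(\delta).
\]
Moreover $\M[w_\tau(x)]/\delta\to0$ for a.e.\ $x$.
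\end{lemma}

\begin{proof}
By \eqref{e:dV} and \eqref{e:Dw}, $\nabla(u+w_\tau)=\xi_\tau+\mathbf r$ a.e., where
\[
\xi_\tau(x):=\alpha\nabla u(x)+\int\beta\,dDu(y).
\]
Here and in Steps 1 and 3, the coefficients are evaluated at $(x,k)=(x,u(x))$.

\smallskip
\noindent\emph{Step 1: a pointwise inequality.} Set $m:=\int\beta\,d\pi$ and write $\int\beta\nu\,d\pi=m\bar\nu$ with $|\bar\nu|\le1$. Then
\[
\xi_\tau=\Big[\alpha\nabla u(x)+\int\beta\,\mathbf e(y)\,dy+\eps\theta\,(e_M\bar\nu)\Big]+(m-\eps\theta e_M)\bar\nu.
\]
The bracket is a convex combination, since $\alpha,\beta\ge0$ and $\alpha+\int\beta\,dy+\eps\theta=1$. The factor $m-\eps\theta e_M$ is nonnegative by Lemma \ref{l:w}(2). Now $F$ is convex and $1$-Lipschitz, and $F(e_M\bar\nu)\le e_M-c_0$. Using \eqref{e:mu}, we obtain
\begin{equation}\label{e:jen}
\begin{split}
F(\xi_\tau)&\le\alpha F(\nabla u(x))+\int\beta F(\mathbf e)\,dy+\eps\theta(e_M-c_0)+m-\eps\theta e_M\\
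&=\alpha F(\nabla u(x))+\int\beta\,d\mu(y)-\eps\theta c_0.
\end{split}
\end{equation}

\smallskip
\noindent\emph{Step 2: the mean over the phase.} By \eqref{e:Dw},
\[
|\Ds(u+w_\tau)|\le\av\alpha|\Ds u|+\eps\delta\sum_j\theta(\cdot,k_j)|D\chi_{k_j}|.
\]
This bound and \eqref{e:jen} are affine in $\alpha$ and $\beta$. By \eqref{e:mean} the terms containing $\nabla\Theta$ have mean zero, so that
\[
\M[\beta]=\tfrac14\Gamma A,\qquad\M[\alpha]=1+\partial_k\Psi-\eps\theta.
\]
We add the two bounds and take the mean, using \eqref{e:mean} and \eqref{e:coarea} for the sum over $j$:
\begin{equation}\label{e:sum}
\begin{split}
\M\Big[\int_\Omega F(\xi_\tau)\,dx&+|\Ds(u+w_\tau)|(\Omega)\Big]-E_0(u)\\
&\le\int\av{\partial_k\Psi}\,d\mu+\frac14\iint\Gamma(x,y)A(y,u(x))\,d\mu(y)\,dx\\
&\quad+\eps\int\av\theta\,d\big(|Du|-c_0\Ln-\mu\big).
\end{split}
\end{equation}
Since $T'$ is even,
\[
\av{\partial_k\Psi}(x)=-\frac14\int\Gamma(x,y)A(x,u(y))\,dy.
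\]
As $\Gamma$ is symmetric, the first two terms on the right of \eqref{e:sum} cancel. The third is nonpositive by \eqref{e:mu}. Thus the left-hand side of \eqref{e:sum} is at most $0$.

\smallskip
\noindent\emph{Step 3: the remainder.} The function $\delta^{-1}\M[F(\xi_\tau+\mathbf r)-F(\xi_\tau)]$ is bounded uniformly in $x$ and $\delta$. It is therefore enough to show that it tends to $0$ at every point $x$ as in Lemma \ref{l:blow}(1).

Since $\rho$ is even and $T_1$ is odd,
\[
\frac{\mathbf r_0}\delta=\frac14\int\rho(z)\nabla\varphi\Big(x+\frac{hz}2\Big)T_1\Big(\frac{u_{x,h}(z)}L\Big)dz\to\frac{\nabla\varphi(x)}4\int\rho(z)\,T_1\Big(\frac{\nabla u(x)\cdot z}L\Big)dz=0.
\]
The same computation gives $\M[w_\tau(x)]=\Psi(x,u(x))=o(\delta)$, which is the second assertion of the lemma.

As $F$ is Lipschitz, we may now replace $\mathbf r$ by $\eps S(u(x)-\tau)\mathbf r_1$, and assume $x\in\supp\zeta$. The kernels $\beta$ and $\eta_hA$ are bounded by $Ch^{-n}$ and vanish for $y\notin B_{2h}(x)$. Hence Lemma \ref{l:blow}(1) gives, uniformly in $\tau$,
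\[
|Z|\le|\nabla u(x)|+o(1),\qquad\xi_\tau=(1-\eps\theta)\nabla u(x)+o(1).
\]
If $|\nabla u(x)|<e_M+\gamma$, then $\mathbf r_1=0$ for small $\delta$ and we are done. Otherwise $(1-\eps)|\nabla u(x)|>e_M$ by \eqref{e:eps}, so $\xi_\tau$ stays in a compact subset of the region $\{|\xi|>e_M\}$, where $F=|\xi|-c_0$ is smooth. Therefore
\[
F\big(\xi_\tau+\eps S(u(x)-\tau)\mathbf r_1\big)-F(\xi_\tau)=\eps S(u(x)-\tau)\,\mathbf r_1\cdot\frac{\nabla u(x)}{|\nabla u(x)|}+o(\delta)
\]
uniformly in $\tau$. The leading term has mean zero, because $\mathbf r_1$ does not depend on $\tau$.
\end{proof}

\subsection{Balance for the jump part}
From now on $u$ is a local minimizer. Let $\tau$ be admissible, let $0<t\le1$ satisfy $t\|w_\tau\|_*<d_0$, and put $v:=u+tw_\tau$. We compare the three terms of \eqref{e:gen} for $u$ and $v$.

By convexity,
\[
E_0(v)-E_0(u)\le t\big(E_0(u+w_\tau)-E_0(u)\big).
\]
For the old cracks, Lemma \ref{l:D}(1), \eqref{e:omega} and $\supp w_\tau\subset U$ give
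\[
\int_{J_u}\big[H(x,u^-,u^+)-H(x,v^-,v^+)\big]\,d\Hn\le t\,\omega(\delta)|\Djump u|(U).
\]
Finally,
\[
\int_\Omega[\psi(x,v)-\psi(x,u)]\,dx\le t\int_\Omega\partial_k\psi(x,u)w_\tau\,dx+t\delta\,\sigma(\delta),
\]
where $\sigma(\delta):=\int_\Omega\sup_{|s|\le\delta}|\partial_k\psi(x,u+s)-\partial_k\psi(x,u)|\,dx$ tends to $0$ by dominated convergence.

The inequality $E^\psi(u)\le E^\psi(v)$ thus yields a bound on the new cracks:
\begin{equation}\label{e:new}
\int_{J_v\setminus J_u}H(x,v^-,v^+)\,d\Hn\le t\,\Delta(\tau),
\end{equation}
where
\[
\Delta(\tau):=E_0(u+w_\tau)-E_0(u)+\omega(\delta)|\Djump u|(U)+\int_\Omega\partial_k\psi(x,u)w_\tau\,dx+\delta\sigma(\delta).
\]
For each admissible $\tau$ some $t>0$ is allowed, so $\Delta(\tau)\ge0$. By Lemma \ref{l:bal} and dominated convergence,
\begin{equation}\label{e:Delta}
\M[\Delta]\le\omega(\delta)|\Djump u|(U)+o(\delta).
\end{equation}

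\subsection{Estimate for the continuous part}
We need one value of $t$ which is allowed for most phases. Set $p:=|Du|(\Omega)$ and
\[
t_*:=\min\{1,d_0/(2p+3)\},\qquad c:=t_*\eps.
\]
These numbers do not depend on $K$, $U$ or $\delta$. Let $I_\delta$ be a Borel set of admissible phases which is contained in $\{R\le p+1\}$ and has full measure in it. By \eqref{e:norm}, $t=t_*$ is allowed in \eqref{e:new} for all $\tau\in I_\delta$.

For every $f\in L^1(\R)$ one has $\M\big[|\delta\sum_jf(k_j)-\int f|\big]\to0$. Indeed, this is clear for $f\in C_c(\R)$, and the expression is a seminorm bounded by $2\|f\|_{L^1}$. Taking $f(k)=|D\chi_k|(\Omega)$ we get $\M[|R-p|]\to0$. Since $R\le(p+1)(R-p)$ where $R>p+1$, formula \eqref{e:coarea} gives
\begin{equation}\label{e:bad}
|Du|\big(\{x\notin J_u:\ u(x)\notin I_\delta+\delta\Z\}\big)\le\M\big[R\,\mathbf 1_{\{R>p+1\}}\big]\to0.
\end{equation}

Define
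\begin{align*}
K_\delta&:=\big\{x\in K\setminus J_u:\ \theta(x,u(x))=1,\ u(x)\in I_\delta+\delta\Z\big\},\\
a_\delta(x)&:=u(x)+t_*\Psi(x,u(x))-c\delta/2.
\end{align*}
Then $|a_\delta-u|\le\delta$, and $\pi_\gamma(K\setminus K_\delta)\to0$ by Lemma \ref{l:w}(3) and \eqref{e:bad}. We claim that for every admissible $\tau$
\[
\sum_j\int_{K_\delta}H(x,a_\delta,a_\delta+c\delta)\,d|D\chi_{k_j}|\le\Delta(\tau).
\]
The $j$-th integral is concentrated on $K_\delta\cap\{u=k_j\}$. If $\tau\notin I_\delta$ these sets are empty, and the claim reduces to $\Delta(\tau)\ge0$. If $\tau\in I_\delta$, it follows from Lemma \ref{l:D}(2) and \eqref{e:new} with $t=t_*\le1$.

Taking the mean and using \eqref{e:mean} and \eqref{e:coarea}, we obtain
\[
\frac1\delta\int_{K_\delta}H(x,a_\delta,a_\delta+c\delta)\,d|Du|\le\M[\Delta].
\]
Since $\pi_\gamma\le|Du|$, this and \eqref{e:Delta} prove \eqref{e:me}.\qed

\section{SBV-like regularity for degenerate surface energies}\label{s:deg}

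In this last section the nonlinearity is allowed to degenerate. We first show that \eqref{e:conj} can fail only on the degenerate set, and then that it can really fail there.

\begin{proof}[Proof of Theorem \ref{t:like}]
We check \eqref{e:omega} with $\omega(\delta)=3C_H\delta$. Let $s=b-a$. If $s\le t\delta$, then $H(x,a,b)\le C_Hs^2\le C_Ht\delta s$, and $H(x,a',b')\ge0$. If $s>t\delta$, the opening is at most $3s$ along the segment from $(a,b)$ to $(a',b')$, and the mean value theorem applies.

Now divide \eqref{e:me} by $\delta$, and choose a sequence $\delta\to0$ along which $\mathbf 1_{K_\delta}\to1$ holds $\pi_\gamma$-a.e.\ on $K$. Fatou's lemma gives
\[
c^2\int_K\kappa(x,u)\,d\pi_\gamma\le3C_H|\Djump u|(U).
\]
Letting $U$ decrease to a compact set $K\subset\Omega\setminus J_u$, we conclude that $\kappa(x,u)\pi_\gamma=0$ for every $\gamma$.
\end{proof}

The examples are fans of half-hyperplanes. Their minimality is proved by a calibration, in the spirit of \cite{ABD}.

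\begin{proof}[Proof of Theorem \ref{t:sharp}]
Set
\[
\lambda(s):=18\sup_{0<r\le s}\Big(\frac{r-G(r)}{r^3}\Big)^{1/2}<\infty.
\]
Suppose that $\vartheta:[0,\ell]\to[0,1]$ is $M$-Lipschitz, that $\vartheta(0)=0$, and that
\begin{equation}\label{e:twist}
\vartheta(k+s/3)-\vartheta(k)>\lambda(s)\,s/3\qquad\text{for }0<s\le\ell,\quad0\le k\le\ell-s/3.
\end{equation}
In particular $\vartheta$ is strictly increasing. Such functions are chosen in Steps 2 and 3.

\smallskip
\noindent\emph{Step 1: the calibration.} Let
\[
\mathbf n(k):=(-\sin\vartheta(k),\cos\vartheta(k),0,\dots,0),\qquad Q(k):=\int_0^k\mathbf n.
\]
Take $0\le a<b\le\ell$ and $s=b-a$. We use $1-\cos z\ge z^2/4$ for $|z|\le1$, keep only the pairs $k,k'$ lying in opposite outer thirds of $[a,b]$, and apply \eqref{e:twist} to the middle third:
\[
s^2-|Q(b)-Q(a)|^2=\int_a^b\!\!\int_a^b\big[1-\cos(\vartheta(k)-\vartheta(k'))\big]\,dk\,dk'>\frac{\lambda(s)^2s^4}{162}\ge2s\,(s-G(s)).
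\]
The left-hand side is at most $2s(s-|Q(b)-Q(a)|)$. Hence
\begin{equation}\label{e:cal}
|Q(b)-Q(a)|<G(b-a).
\end{equation}

Let $(r,\phi)$ be polar coordinates in the $(x_1,x_2)$-plane, and take concentric balls
\[
\Omega\Subset\Omega'\Subset\Big\{0<\phi<\vartheta(\ell),\ 0<r<\frac1{M(e_M+1)}\Big\}.
\]
The function $u:=\vartheta^{-1}(\phi)$ is continuous and belongs to $\BV(\Omega')$. It satisfies $Du=\mathbf n(u)|Du|$ and $|\nabla u|\ge1/(Mr)>e_M$ a.e.

Let $v\in\BV(\Omega)$ take values in $[0,\ell]$, and extend it by $u$ to $\Omega'$. Since $Q(v)-Q(u)$ has compact support in $\Omega'$, the measures $\operatorname{div}Q(v)$ and $\operatorname{div}Q(u)=|Du|$ have the same total mass. They coincide outside $\overline\Omega$, so the chain rule gives
\begin{equation}\label{e:cal2}
|Du|(\Omega)\le\int_\Omega|\nabla v|\,dx+|\Dc v|(\Omega)+\int_{J_v\cap\overline\Omega}|Q(v^+)-Q(v^-)|\,d\Hn.
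\end{equation}
Let $g:=u|_{\partial\Omega}$ and let $E_g$ be as in the proof of Corollary \ref{c:ex}. By \eqref{e:cal}, \eqref{e:cal2} and $F(\xi)\ge|\xi|-c_0$,
\[
E(u)=|Du|(\Omega)-c_0\Ln(\Omega)\le E_g(v),
\]
and the inequality is strict if $\Hn(J_v\cap\overline\Omega)>0$. Truncation to $[0,\ell]$ does not increase $E_g$. Hence $u$ minimizes $E_g$ on $\BV(\Omega)$, and in particular it is a local minimizer of $E$.

\smallskip
\noindent\emph{Step 2: proof of (1).} Take $M:=\lambda(1)+1$, $\ell:=1/M$ and $\vartheta(k):=Mk$. Then \eqref{e:twist} holds and $u=\phi/M$ is smooth. The functions
\[
v_\tau:=u+\Big(1-\frac{e_M}{|\nabla u|}\Big)S(u-\tau)\in\SBV(\Omega)
\]
satisfy $|v_\tau-u|\le\delta$, $|\nabla v_\tau|\le e_M+O(\delta)$ and $\M[|\Djump v_\tau|(\Omega)]=\int_\Omega(|\nabla u|-e_M)\,dx$. Since $W(e_M)=e_M-c_0$ and $G(s)\le s$, letting $\delta\to0$ shows that the infimum in \eqref{e:dir} equals $E(u)$.

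Suppose that it is attained at $v$. By truncation we may assume $0\le v\le\ell$. Step 1 forces $E(v)=\mathcal E(v)$ and $\Hn(J_v\cap\overline\Omega)=0$. The first identity gives $|\nabla v|\le e_M$ a.e. Then \eqref{e:cal2} gives $\int_\Omega|\nabla u|\,dx\le e_M\Ln(\Omega)$, a contradiction.

\smallskip
\noindent\emph{Step 3: proof of (2).} Now $\lambda(s)\to0$ as $s\to0$. Choose $1\ge s_1>s_2>\dots\to0$ with $\lambda(s_i)<2^{-i-2}$, and set $\ell:=s_1$. Choose $0<p_i\le s_{i+1}/3$ such that $\ell/p_i$ is an integer, and define
\[
O_i:=\,]0,2^{-i-1}p_i[\,+\,p_i\Z,\qquad O:=\bigcup_{i\ge1}O_i,\qquad\vartheta(k):=\mathcal L^1(O\cap[0,k]).
\]
The set $O_i$ fills at least a fraction $2^{-i-2}$ of every interval of length at least $p_i$. Applying this for $s_{i+1}<s\le s_i$ gives \eqref{e:twist}, with $M=1$.

On the other hand $[0,\ell]\setminus O$ has measure at least $\ell/2$, and $\vartheta$ maps it to a negligible set. So the continuous increasing function $\vartheta^{-1}$ has a nonzero Cantor part. If we center $\Omega$ at a point whose angle lies in the support of this Cantor part, then $\Dc u\ne0$ in $\Omega$.
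\end{proof}

\begin{remark}
The usual linear and exponential softening laws, $G'(s)=(1-s)^+$ and $G'(s)=e^{-s}$, satisfy \eqref{e:gn}. The laws $G(s)=\tanh s$ and $G(s)=\int_0^se^{-r^3}dr$ are smooth and strictly concave, and they fall under parts (1) and (2) of Theorem \ref{t:sharp} respectively.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ABD} G. Alberti, G. Bouchitt\'e and G. Dal Maso, The calibration method for the Mumford--Shah functional and free-discontinuity problems, \emph{Calc. Var. Partial Differential Equations} 16 (2003), 299--333.

\bibitem{AD} L. Ambrosio and C. De Lellis, A note on admissible solutions of 1D scalar conservation laws and 2D Hamilton--Jacobi equations, \emph{J. Hyperbolic Differ. Equ.} 1 (2004), 813--826.

\bibitem{AFP} L. Ambrosio, N. Fusco and D. Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.

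\bibitem{Ba} G. I. Barenblatt, The mathematical theory of equilibrium cracks in brittle fracture, \emph{Adv. Appl. Mech.} 7 (1962), 55--129.

\bibitem{BC} S. Bianchini and L. Caravenna, SBV regularity for genuinely nonlinear, strictly hyperbolic systems of conservation laws in one space dimension, \emph{Comm. Math. Phys.} 313 (2012), 1--33.

\bibitem{BY} S. Bianchini and L. Yu, SBV-like regularity for general hyperbolic systems of conservation laws, arXiv:1202.2680.

\bibitem{BBB} G. Bouchitt\'e, A. Braides and G. Buttazzo, Relaxation results for some free discontinuity problems, \emph{J. Reine Angew. Math.} 458 (1995), 1--18.

\bibitem{BDG} A. Braides, G. Dal Maso and A. Garroni, Variational formulation of softening phenomena in fracture mechanics: the one-dimensional case, \emph{Arch. Ration. Mech. Anal.} 146 (1999), 23--58.

\bibitem{CCF} L. Caffarelli, F. Cagnetti and A. Figalli, Optimal regularity and structure of the free boundary for minimizers in cohesive zone models, \emph{Arch. Ration. Mech. Anal.} 237 (2020), 299--345.

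\bibitem{CL} A. Chambolle and M. {\L}asica, Inclusion and estimates for the jumps of minimizers in variational denoising, \emph{SIAM J. Imaging Sci.} 17 (2024).

\bibitem{CFI} S. Conti, M. Focardi and F. Iurlano, Phase field approximation of cohesive fracture models, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 33 (2016), 1033--1067.

\bibitem{DG} G. Dal Maso and A. Garroni, Gradient bounds for minimizers of free discontinuity problems related to cohesive zone models in fracture mechanics, \emph{Calc. Var. Partial Differential Equations} 31 (2008), 137--145; arXiv:math/0507088.

\bibitem{GKKOS} Y. Giga, A. Kubo, H. Kuroda, J. Okamoto and K. Sakakibara, On segmentation by total variation type energies of Kobayashi--Warren--Carter type with fidelity, arXiv:2408.04228.

\bibitem{R} R. Robyr, SBV regularity of entropy solutions for a class of genuinely nonlinear scalar balance laws with non-convex flux function, \emph{J. Hyperbolic Differ. Equ.} 5 (2008), 449--475.

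\bibitem{TM} C. Tomasi and R. Manduchi, Bilateral filtering for gray and color images, \emph{Proc. Sixth International Conference on Computer Vision} (1998), 839--846.

\end{thebibliography}

\end{document}
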